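\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}
\usepackage{a4wide}

\def\R{{\mathbb R}}
\def\V{{\mathcal V}}
\def\SH{{\mathcal S}}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\title[]{The least volume of a minimal variety through a given point.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Berndtsson has bounded the volume of an $m$-dimensional minimal variety through a point $a$ of a domain in terms of convex minorants of $|x-a|^m$ on the boundary. We show that, at the cost of a constant, the power can be replaced by an exponential. This leads to a formula for the least volume, correct up to factors depending only on $m$, for every point of every bounded convex domain and in any codimension. For hypersurfaces near a flat face we find the exact asymptotics. We also show that in codimension at most two the sharp constant survives when the exponent $m$ is raised to $m+2$, but no further.
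\end{abstract}

\maketitle

\section{Introduction}

A {\it minimal variety} in a bounded domain $D\subset\R^n$ will here mean a stationary integral varifold in $D$ of dimension $m$, where $2\leq m<n$. Properly immersed minimal submanifolds are the main examples. We write $\V(D,a)$ for the infimum of the volumes $|M|$ of the minimal varieties whose support contains the point $a$, and $\omega_m$ for the volume of the unit ball in $\R^m$.

When $D$ is the unit ball, $\V(D,a)=\omega_m(1-|a|^2)^{m/2}$. This was proved by Brendle and Hung, \cite{BH}, in answer to a question of Alexander and Osserman, \cite{AO}. (See also Zhu, \cite{Zhu}, for a corresponding monotonicity formula, and Naff and Zhu, \cite{NZ}, for balls in space forms.) Berndtsson, \cite[Theorem 6.3]{B}, extended the estimate to general domains. If $w$ is convex and $w\leq |x-a|^m$ on $\partial D$, and $M$ has density $\theta$ at $a$, then
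\be\label{B1}
|M|\geq \omega_m\,\theta\, w(a).
\ee
He proved this for the larger class of minimal supercurrents. As far as we know it is still the best estimate for general domains. An equivalent formulation is that for any convex $w$ with $w(a)>0$ there is a boundary point $y$ with $w(y)>0$ and
$$
|M|\geq \omega_m\theta\,\frac{|y-a|^m}{w(y)/w(a)}.
$$

We first show that for minimal varieties only the logarithm of the denominator matters. There is a boundary point with $w(y)\geq w(a)/2$ and
$$
|M|\geq \frac{\omega_m}{6}\,\frac{|y-a|^m}{\log_2^{m-1}\big(4w(y)/w(a)\big)}
$$
(Theorem \ref{log}). In convex domains the same argument gives the true order of magnitude. Let $\delta$ be the distance from $a$ to $\partial D$, and let $h$ be the height above the supporting hyperplane at a nearest boundary point. Our main result (Theorem \ref{main}) is that
$$
\V(D,a)\asymp \inf\Big\{h(y)^m+\frac{|y-a|^m}{\log_2^{m-1}(2h(y)/\delta)};\ y\notin D,\ h(y)\geq\delta\Big\},
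$$
with constants that depend only on $m$. For hypersurfaces, and points that tend to a flat face, we also find the exact constant (Theorem \ref{face}). For instance, if $D$ is the cube $(-1,1)^3$ and $a=(0,0,\delta-1)$, then
$$
\V(D,a)\sim\frac{\pi}{\log(1/\delta)},\qquad \delta\to0.
$$
Here the lower bound from \eqref{B1} is at most $2\pi\delta$, while the areas of the plane sections through $a$ stay bounded away from zero.

In the last section we ask how far \eqref{B1} can be improved with no loss in the constant. If $n\leq m+2$, $m\leq p\leq m+2$ and $w\leq|x-a|^p$ on $\partial D$, then
\be\label{B2}
|M|\geq\omega_m\big(\theta\,w(a)\big)^{m/p}
\ee
(Theorem \ref{sharp}). This fails for $p>m+2$, and the power of $\theta$ cannot be raised. The same examples show that for general minimal supercurrents Berndtsson's exponent $m$ is optimal. Our proof of \eqref{B2} uses the sharp isoperimetric inequality. In higher codimension we therefore obtain it only for smooth surfaces and for volume minimizers.

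Several of the arguments have models in potential theory. The iteration in section 3 follows the pattern of the growth lemma of Landis, \cite{Landis}, and section 5 uses Carleman's method, \cite{Carleman}. Sakai, \cite{Sakai}, estimated the least harmonic majorant of $|x|^p$ in a domain of $\R^m$ by the volume of the domain. He obtained the flat analog of \eqref{B2} for $p\leq m+2^{1-m}$, and that of Corollary \ref{allp}.

\section{Preliminaries.}

Let $T$ be a minimal supercurrent of bidimension $(m,m)$ in $D$, in the sense of \cite{B}. Its mass measure is $\sigma=T\wedge\beta^m/m!$, and we always assume that $|T|:=\sigma(D)$ is finite. The coefficients of $T\wedge\beta^{m-1}/(m-1)!$ form a matrix of measures $P\sigma$, where $P$ is symmetric, $0\leq P\leq I$ and $\tr P=m$. Minimality means that
\be\label{stat}
\int\dv_T X\,d\sigma=0,\qquad \dv_TX:=\tr(P\,DX),
\ee
for all smooth vector fields with compact support in $D$. Nothing else from the superformalism will be needed. A minimal variety is the special case where $\sigma$ is the volume measure, counted with multiplicity, and $P$ is the projection on the tangent plane.

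By the monotonicity theorem, \cite[Theorem 6.2]{B}, the quotient $\sigma(B(x,t))/(\omega_mt^m)$ is nondecreasing in $t$ as long as the ball lies in $D$. Its limit at $t=0$ is the density $\theta(x)$. We let $Z\subset D$ be the support of $\sigma$ and put $bZ=\bar Z\cap\partial D$. For a minimal variety, $\theta\geq1$ at every point of $Z$.

Let $\SH(D)$ be the class of continuous functions on $\bar D$ that are $m$-subharmonic in $D$. This means that $\tr(Q\,D^2w)\geq0$, in the sense of distributions, for every orthogonal projection $Q$ of rank $m$. Convex functions have this property, and it is preserved by mollification and by composition with convex nondecreasing functions. Since $P$ is an average of projections of rank $m$, a smooth $m$-subharmonic function satisfies $\Delta_Tw:=\tr(P\,D^2w)\geq0$.

In computations we take $a=0$, $r=|x|$, and write
$$
\langle\xi,\eta\rangle_T=\xi\cdot P\eta,\qquad |\xi|_T^2=\langle\xi,\xi\rangle_T,\qquad N=r^2-|x|_T^2\geq0.
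$$
Then $\dv_Tx=m$ and $\dv_T(x/r^m)=mN/r^{m+2}$. The next lemma extends \eqref{stat} to fields with a pole.

\begin{lma}\label{pole}
Let $\Omega$ be a bounded open set containing $a=0$. Let $u$ be smooth near $\bar\Omega$, positive in $\Omega$ and zero on $\partial\Omega$. Let $X$ be a smooth vector field on $\Omega\setminus\{0\}$ that vanishes outside a compact subset of $D$. Assume that $|X|\leq Cu$ near $\partial\Omega$, that $X=Ax/r^m+o(r^{1-m})$ at the origin, and that $\dv_TX$ is bounded from below $\sigma$-almost everywhere. Then
$$
\int_\Omega\dv_TX\,d\sigma=-m\omega_m\theta(0)A.
$$
\end{lma}

\begin{proof}
Take $\chi$ smooth and nondecreasing, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Apply \eqref{stat} to $\chi(u/\epsilon)\chi(r/\epsilon)X$ and let $\epsilon\to0$. The term where $X$ is differentiated tends to the integral in the lemma, by monotone convergence. The derivative of the first factor contributes at most a constant times the mass of $\{\epsilon<u<2\epsilon\}\cap\Omega$, which tends to zero.

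Put $f(r)=\epsilon^{-1}\int_r^\infty\chi'(t/\epsilon)t^{-m}dt$. Up to $o(1)$, the second factor contributes
$$
-A\int f'(r)\frac{|x|_T^2}{r}\,d\sigma=mA\int f\,d\sigma=mA\int\chi'(t/\epsilon)\frac{\sigma(B(0,t))}{t^m}\frac{dt}{\epsilon},
$$
where we used \eqref{stat} for the field $f(r)x$. This tends to $m\omega_m\theta(0)A$.
\end{proof}

As a consequence we get a form of the mean value inequality of Michael and Simon, \cite{MS}, in which the ball need not lie in $D$.

\begin{lma}\label{mean}
Let $f\in\SH(D)$, $a\in D$ and $B=B(a,\ell)$. If $f<0$ on $bZ\cap\bar B$, then
$$
\int_{B\cap D}f_+\,d\sigma\geq\omega_m\ell^m\theta(a)f(a).
$$
\end{lma}

\begin{proof}
The set $Z\cap\bar B\cap\{f\geq0\}$ is compact. Choose a cutoff function $\zeta$ with compact support in $D$, equal to $1$ near this set. Let $\psi=\zeta\,k(\tilde f)$, where $\tilde f$ is a mollification of $f$ and $k$ is a smooth convex approximation of $t_+$ that vanishes for $t\leq0$. If $\tilde f$ is close enough to $f$, then near each point of $Z\cap\bar B$ either $\zeta=1$ or $\psi=0$. Hence $\Delta_T\psi\geq0$ on $Z\cap \bar B$.

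Take $a=0$ and put
$$
X=\psi\,(\ell^m/r^m-1)x+G\nabla\psi,\qquad G=\int_r^\ell(\ell^mt^{1-m}-t)\,dt.
$$
The terms with $\langle x,\nabla\psi\rangle_T$ cancel, so in $B$
$$
\dv_TX=\psi\,(m\ell^mN/r^{m+2}-m)+G\Delta_T\psi\geq-m\psi.
$$
Lemma \ref{pole}, with $u=\ell^2-r^2$, gives $\int_B\psi\,d\sigma\geq\omega_m\ell^m\theta(0)\psi(0)$. Now let $\psi$ tend to $\zeta f_+$.
\end{proof}

\section{A logarithmic volume estimate}

The proof of \eqref{B1} uses the density at one point. We shall instead use it along a chain of points where $w$ doubles at each step.

\begin{thm}\label{log}
Let $T$ be a minimal variety in a bounded domain $D$, or more generally a minimal supercurrent with $\theta\geq1$ on its support $Z$. Let $a\in Z$ and $w\in\SH(D)$, with $w(a)>0$. Then there is a point $y\in bZ$ such that $w(y)\geq w(a)/2$ and
$$
|T|\geq\frac{\omega_m}{6}\,\frac{|y-a|^m}{\log_2^{m-1}\big(4w(y)/w(a)\big)}.
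$$
\end{thm}

\begin{proof}
Put $x_0=a$. Suppose that $x_i\in Z$ has been chosen, with $t_i:=w(x_i)>0$. Let $\ell_i>0$ be the distance from $x_i$ to the compact set
$$
F_i=\{x\in\bar Z;\ w\geq2t_i\}\cup\{x\in bZ;\ w\geq t_i/2\}.
$$
If $\ell<\ell_i$, Lemma \ref{mean} applies to $f=w-t_i/2$ in $B(x_i,\ell)$, and $w<2t_i$ on the part of $Z$ in this ball. Therefore
\be\label{band}
\omega_m\ell_i^m\leq3\sigma(\{t_i/2<w<2t_i\}).
\ee
In particular $F_i$ is not empty. Let $x_{i+1}$ be a point of $F_i$ nearest to $x_i$. If it lies in $bZ$ we stop. Otherwise it lies in $Z$ and $t_{i+1}\geq2t_i$, and we continue.

Since $w$ is bounded, the process ends at some point $y=x_{k+1}\in bZ$, and
$$
w(y)\geq t_k/2\geq2^{k-1}w(a).
$$
Thus $k+1\leq\log_2(4w(y)/w(a))$. No point belongs to more than two of the sets in \eqref{band}, so
\be\label{sum}
\omega_m\sum_{i=0}^k\ell_i^m\leq6|T|.
\ee
By H\"older's inequality, $|y-a|^m\leq(k+1)^{m-1}\sum\ell_i^m$, and the theorem follows.
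\end{proof}

So a lower bound for the volume persists even if $w$ is allowed to grow like $\exp(|x-a|^{m/(m-1)})$ on the boundary. In particular all powers can be used.

\begin{cor}\label{allp}
If moreover $w\leq|x-a|^p$ on $\partial D$, where $p\geq m$, then
$$
|T|\geq\frac{\omega_m}{12}(3p)^{1-m}w(a)^{m/p}.
$$
\end{cor}

\begin{proof}
After a dilation we may assume that $w(a)=1$. Put $L=|y-a|$. Then $L^p\geq w(y)\geq1/2$, so $L\geq1/2$ and $\log_2(4w(y))\leq2+p\log_2L\leq3pL$.
\end{proof}

\section{Convex domains}

To see that the logarithm has the right power we construct long and narrow minimal graphs. We use coordinates $(s,z,h)\in\R\times\R^{m-1}\times\R$, and let $j^2$ be the first Dirichlet eigenvalue of the unit ball in $\R^{m-1}$. A function $v$ is a subsolution of the minimal surface equation if
\be\label{mse}
(1+|\nabla v|^2)\Delta v-D^2v(\nabla v,\nabla v)\geq0.
\ee

\begin{lma}\label{tongue}
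For every $\kappa>1$ there are constants $0<c<1$ and $C$, depending only on $m$ and $\kappa$, with the following property. Let $L,H,\epsilon>0$ and
\be\label{cond}
0<\delta\leq c\min(H,\epsilon)\,e^{-\kappa jL/\epsilon}.
\ee
Then there is a compact minimal graph through $(0,0,\delta)$, of volume at most
$$
\omega_{m-1}(\kappa\epsilon)^{m-1}(L+C\epsilon),
$$
whose boundary lies in $\{h=0\}\cup\{L\leq s\leq L+\epsilon,\ |z|\leq\kappa\epsilon,\ 0\leq h\leq H\}$.
\end{lma}

\begin{proof}
By scaling we may take $\epsilon=1$. Let $Q_0=(-1,L+1)\times\{|z|<1\}$, and choose a smoothly bounded convex domain $Q$ between $Q_0$ and $(-2,L+1)\times\{|z|<\kappa\}$. Let $\chi(s)$ be smooth and nondecreasing, with $\chi=0$ for $s\leq L$ and $\chi(L+1)=1$.

The Dirichlet problem for the minimal surface equation is solvable in a smoothly bounded convex domain for all smooth data, \cite{JS}. Let $u_t$ be the solution in $Q$ with boundary values $t\chi$, where $t\geq0$. By the maximum principle, $0\leq u_t\leq t$ and $u_t$ depends continuously on $t$. With $W=(1+|\nabla u_t|^2)^{1/2}$, an integration by parts gives
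$$
\int_QW\leq|Q|+\int_Q|\nabla u_t|^2/W\leq|Q|+\int_{\partial Q}u_t.
$$
So if $t\leq\min(H,1)$ the volume and the boundary of the graph are as required. It remains to arrange that $u_t(0)=\delta$.

Let $\psi$ be the first eigenfunction of the unit ball in $\R^{m-1}$, with $\max\psi=\psi(0)=1$. Put $\lambda=\kappa j$ and $\Psi=(\psi+\tau\psi^2)/(1+\tau)$, where $\tau>0$ and $1+2\tau<\kappa^2$. Then
$$
(1+\tau)(\Delta\Psi+\lambda^2\Psi)\geq(\lambda^2-(1+2\tau)j^2)\psi+2\tau|\nabla\psi|^2,
$$
which has a positive minimum on the closed ball. Consider on $Q_0$ the function
$$
v=te^{-\lambda(L+1)}\big(e^{\lambda s}\Psi(z)-e^{-\lambda}\big).
$$
With $E=te^{\lambda(s-L-1)}\leq t$ we have $\Delta v\geq c_0E$ and $|\nabla v|+|D^2v|\leq C_0E$. Hence $v$ satisfies \eqref{mse} if $t\leq c_1$, for a constant $c_1=c_1(m,\kappa)\in(0,1)$.

On the part of $\partial Q_0$ where $s=L+1$ we have $v\leq t=u_t$, and on the rest $v\leq0$. The comparison principle gives
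$$
u_t(0)\geq te^{-\lambda(L+1)}(1-e^{-\lambda}).
$$
For $t=c_1\min(H,1)$ this is at least $\delta$, if $c$ is small enough. Since $u_0=0$, some intermediate value of $t$ gives $u_t(0)=\delta$.
\end{proof}

Let now $D$ be convex and let $a'$ be a boundary point nearest to $a$. Put $\delta=|a-a'|$ and $h(x)=(x-a')\cdot(a-a')/\delta$. Then $h>0$ in $D$ and $h(a)=\delta$. We define
$$
\Lambda(D,a)=\inf\Big\{h(y)^m+\frac{|y-a|^m}{\log_2^{m-1}(2h(y)/\delta)};\ y\notin D,\ h(y)\geq\delta\Big\}.
$$

\begin{thm}\label{main}
There is a constant $C$, depending only on $m$, such that for all $n>m$, all bounded convex domains $D\subset\R^n$ and all $a\in D$,
$$
C^{-1}\Lambda(D,a)\leq\V(D,a)\leq C\Lambda(D,a).
$$
The upper bound is realized by smooth, properly embedded minimal submanifolds.
\end{thm}

\begin{proof}
Note first that, by convexity, a dilation with center $a'$ and ratio at least $1$ maps the complement of $D$ into itself.

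For the lower bound, let $M$ be a minimal variety through $a$, and apply Theorem \ref{log} with $w=h$. In the notation of its proof, let $\ell=\max\ell_i$. If $k\geq1$, then
$$
h(x_k)\leq2\big(h(x_k)-h(x_{k-1})\big)\leq2\ell.
$$
If $k=0$, then $h(x_k)=\delta\leq|y-a|=\ell$. In both cases $h(y)\leq3\ell$, so $h(y)^m\leq C|M|$ by \eqref{sum}. The point $y'=a'+2(y-a')$ lies outside $D$. It satisfies $h(y')=2h(y)\geq\delta$ and $|y'-a|\leq3|y-a|$. Using $y'$ in the definition of $\Lambda$ we get $\Lambda\leq C|M|$.

For the upper bound, fix $y\notin D$ with $H:=h(y)\geq\delta$. Put $L=|y-a|$ and $q=\log_2(2H/\delta)\geq1$, and observe that $H\leq\delta+L\leq2L$. It is enough to find a compact embedded minimal submanifold through $a$, with boundary outside $D$, whose volume is at most $CH^m$ or at most $CL^m/q^{m-1}$. Its intersection with $D$ is then the required submanifold.

Choose an affine function $g$ with $|\nabla g|=1$, such that $g>0$ in $D$ and $g(y)\leq0$. We can write
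$$
g=g_0-\alpha s-\gamma h,\qquad g_0=g(a')\geq0,\quad\alpha\geq0,
$$
where $s$ is a Euclidean coordinate orthogonal to $h$ with $s(a)=0$. We work in an $(m+1)$-dimensional affine subspace through $a$ that contains the directions of $s$ and $h$.

Assume first that $g_0>2\gamma H$. We claim that
\be\label{out}
s\geq2L,\quad0\leq h\leq H\quad\text{implies}\quad g\leq0.
\ee
If $\gamma\leq0$, this holds because $g\leq g(y)$ at such points. If $\gamma>0$, it holds because $\alpha L\geq\alpha s(y)\geq g_0-\gamma H>g_0/2$.

Let $c$ be the constant of Lemma \ref{tongue} for $\kappa=2$, and put $K=4/c$. By \eqref{out} and dilation, all points with $s\geq2KL$ and $0\leq h\leq KH$ lie outside $D$. We apply the lemma with $2KL$ and $KH$ in place of $L$ and $H$, and with $\epsilon=AKL/q$. Here $A\geq2$ is so large that $e^{-4j/A}\geq2^{-1/2}$. Since $\min(KH,\epsilon)\geq KH/q$, the right hand side of \eqref{cond} is at least
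$$
4H2^{-q/2}/q=2\delta\,2^{q/2}/q\geq\delta.
$$
We get a graph through $a$ with boundary outside $D$ and volume at most $CL^m/q^{m-1}$.

Assume next that $g_0\leq2\gamma H$. Then $\gamma\geq0$, so $\nabla g\cdot\nabla h\leq0$, and both $g(a)$ and $h(a)$ are at most $2H$. There are orthonormal vectors $e,f$ and an angle $0\leq\varphi\leq\pi/4$ such that
$$
\nabla h=e\cos\varphi+f\sin\varphi,\qquad\nabla g=-e\cos\varphi+f\sin\varphi.
$$
With $\xi=(x-a)\cdot e$ and $\eta=(x-a)\cdot f$, the inequalities $g>0$ and $h>0$ give
$$
D\subset\{|\xi|<3H+\eta_+\}.
$$
Consider the $m$-dimensional catenoid with neck radius $1$ and axis $a-f+\R e$. It passes through $a$, and its radius $R(\xi)$ satisfies $R(0)=1$, $R'(0)=0$. Fix $\xi_0>0$, depending only on $m$, with $R(\xi_0)\leq1+\xi_0/2$. On the boundary of the piece $|\xi|\leq\xi_0$ we then have $\eta\leq\xi_0/2$.

Dilate this piece from $a$ by the factor $6H/\xi_0$. On the new boundary $|\xi|=6H$ and $\eta\leq3H$, so it lies outside $D$. The volume is a constant times $H^m$.
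\end{proof}

As an illustration, consider for $p\geq m$ and $b>0$ the convex domains
\be\label{Dpb}
D_{p,b}=\{x\in\R^n;\ |x|^p<1+bx_n\},
\ee
with $a=0$ and $w=1+bx_n$. The nearest boundary point is on the negative $x_n$-axis, so $h=x_n+\delta$ with $\delta\leq1/b$. Taking $y=(2,0,\dots,0,(2^p-1)/b)$ and $b$ large, we get $\V(D_{p,b},0)\leq Cp^{1-m}$. Thus the dependence on $p$ in Corollary \ref{allp} is optimal.

\section{Hypersurfaces near a flat face}

In codimension one the graphs of Lemma \ref{tongue} are asymptotically extremal.

\begin{thm}\label{face}
Let $D$ be a bounded convex domain in $\R^{m+1}$. Let $a'$ be a point in the relative interior of an $m$-dimensional face of $\bar D$, at distance $L$ from the relative boundary of that face. Let $a_\delta$ be the point at distance $\delta$ from $a'$ on the interior normal. Then
$$
\lim_{\delta\to0}\V(D,a_\delta)\log^{m-1}(1/\delta)=\omega_{m-1}j^{m-1}L^m.
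$$
\end{thm}

When $m=2$ we have $j=\pi/2$, so the limit is $\pi L^2$.

\begin{proof}
We use coordinates $(x,h)\in\R^m\times\R$ with $a'=0$ and $D\subset\{h>0\}$, and put $k=\log(1/\delta)$. Balls $B_r$ are taken in $\R^m$ with center $0$, and $o(1)$ refers to $\delta\to0$.

Let the $s$-axis point to a nearest point of the relative boundary of the face. Fix $\kappa>1$. The point $s=\kappa L$ on this axis has a neighbourhood disjoint from $\bar D$. Apply Lemma \ref{tongue} with $\kappa L$ in place of $L$ and with $H=\epsilon=\kappa^3jL/k$. Condition \eqref{cond} reads $\delta\leq c\epsilon\delta^{1/\kappa}$. For small $\delta$ it is satisfied, and the boundary of the graph lies outside $D$. Letting $\delta\to0$ and then $\kappa\to1$, we get the upper bound.

For the lower bound, let $M$ be a minimal variety through $a_\delta$ with volume $V$. We may assume that $V=O(k^{1-m})$. Fix $0<r_0<L_1<L_2<L$. There is an $h_0>0$ such that each point $(x,h)$ of $\bar B_{L_2}\times(0,h_0]$ lies in $D$, at distance $h$ from $\partial D$. If such a point lies in $Z$, the monotonicity theorem gives $\omega_mh^m\leq V$. For $x\in\bar B_{L_2}$ put
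$$
u(x)=\sup\{(h-\delta/2)_+;\ (x,h)\in Z,\ h\leq h_0\},
$$
and let $u=0$ if there is no such $h$, or if $|x|>L_2$. Then $u$ is upper semicontinuous, $u(0)\geq\delta/2$ and $\sup u=o(1)$. Moreover $u$ vanishes outside a compact set of measure at most $V$, namely the projection of $Z\cap(\bar B_{L_2}\times[\delta/2,h_0])$.

By the maximum principle for stationary varifolds, \cite{White}, $Z$ cannot touch a smooth hypersurface from the side to which a nonzero mean curvature vector points. Hence $u$ satisfies \eqref{mse} in $B_{L_2}$ in the viscosity sense. (At zeros of $u$ this is automatic.)

We next replace $u$ by a subsolution with small gradient, without essentially enlarging the set where it is positive. The estimate of the Jacobian below is of the kind used by Savin, \cite{Savin}. For $0<\tau\leq2$ let
$$
u_\tau(z)=\max_x\big(u(x)-|x-z|^2/(2\tau)\big).
$$
The maximum is attained at distance $o(1)$ from $z$. Therefore $u_\tau$ is a semiconvex viscosity subsolution in a fixed neighbourhood of $\bar B_{L_1}$, and satisfies \eqref{mse} almost everywhere there, see \cite{CIL}. Choose $\tau<1$ so small that $|\{u_\tau>0\}|\leq(1+\delta)V$, and put
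$$
v(z):=u_{1+\tau}(z)=\max_x\big(u_\tau(x)-|x-z|^2/2\big).
$$
Then $v\geq0$, $v(0)\geq\delta/2$, and the Lipschitz constant of $v$ is $o(1)$.

Let $\Gamma$ be the set of points $x$ where the last maximum is attained for some $z\in B_{L_1}$ with $v(z)>0$. On $\Gamma$ the function $u_\tau$ is positive and differentiable, and $z=x-\nabla u_\tau(x)$, with $|\nabla u_\tau|=o(1)$. Since $u_\tau$ is semiconvex and is touched from above by paraboloids of a fixed opening, this map is Lipschitz on $\Gamma$. Almost everywhere on $\Gamma$ its derivative is $A=I-D^2u_\tau\geq0$. By \eqref{mse},
$$
(1+|\nabla u_\tau|^2)(m-\tr A)\geq-|\nabla u_\tau|^2\tr A.
$$
Thus $\tr A\leq m(1+|\nabla u_\tau|^2)$, and $\det A\leq1+o(1)$. The area formula gives
\be\label{supp}
|B_{L_1}\cap\{v>0\}|\leq(1+o(1))V.
\ee

Put $\mu=(1+|\nabla v|^2)^{-1/2}=1-o(1)$. Since $v$ is semiconvex, mollification and Fatou's lemma show that $\dv(\mu\nabla v)\geq0$ weakly in $B_{L_1}$. We can now use Carleman's method. Let
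$$
I(r)=\int_{B_r}\mu|\nabla v|^2.
$$
By \eqref{supp}, $v$ vanishes on at least half of $B_{r_0}$. The local maximum principle, \cite[Theorem 8.17]{GT}, and Poincar\'e's inequality therefore give
$$
\delta^2/4\leq v(0)^2\leq C\int_{B_{r_0}}v^2\leq C'I(r_0).
$$
Also $I(L_1)\leq C$. These constants do not depend on $\delta$, so
\be\label{ratio}
\log\big(I(L_1)/I(r_0)\big)\leq2k+O(1).
\ee

Let $S(r)$ be the area of $\{v>0\}\cap\partial B_r$, and let $\lambda(r)^2$ be the first Dirichlet eigenvalue of this open subset of the sphere. Let $G$ be the set of $r\in(r_0,L_1)$ with $S(r)\leq V^{1/2}$. By \eqref{supp}, $|G|=L_1-r_0-o(1)$. The Faber-Krahn inequality on the sphere compares $\lambda(r)$ with its value for a small cap, and gives, uniformly on $G$,
$$
\lambda(r)\geq(1-o(1))\,j\big(\omega_{m-1}/S(r)\big)^{1/(m-1)}.
$$
Testing the differential inequality with $v$ times a radial cutoff, we find for almost every $r\in G$ that
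$$
I(r)\leq\int_{\partial B_r}v|\partial_rv|\leq\frac1{2\lambda(r)}\int_{\partial B_r}\big((\partial_rv)^2+\lambda(r)^2v^2\big)\leq\frac{1+o(1)}{2\lambda(r)}I'(r).
$$
(The first inequality shows that $S(r)>0$.) We integrate $I'/I$ over $G$, and use \eqref{ratio}, H\"older's inequality and \eqref{supp}:
$$
(1+o(1))k\geq\int_G\lambda(r)\,dr\geq(1-o(1))\,j\Big(\frac{\omega_{m-1}|G|^m}{V}\Big)^{1/(m-1)}.
$$
Hence $\liminf Vk^{m-1}\geq\omega_{m-1}j^{m-1}(L_1-r_0)^m$. Finally let $r_0\to0$ and $L_1\to L$.
\end{proof}

\section{The best exponent with the sharp constant}

We return to a general bounded domain $D$ and a minimal supercurrent $T$, and take $a=0$. Let
$$
\phi(r)=\lambda_0r^m+\lambda_1r^{m+2},
$$
where $\lambda_0,\lambda_1\geq0$ are not both zero. Let $w\in\SH(D)$ satisfy $w(0)>0$ and $w\leq\phi(r)$ on $\partial D$.

After subtracting a small constant, mollifying and shrinking $D$ slightly, we may assume that $w$ is smooth and that $\Omega:=\{w>\phi(r)\}$ is relatively compact in $D$. This changes $w(0)$ arbitrarily little. Since $w>0$ on $\bar\Omega$, we can define $R>0$ there by $\phi(R)=w$. Put
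$$
u=R^2-r^2,\qquad G=\int_r^Rt^{1-m}dt,
$$
and
$$
X=(w-\phi(r))\frac{x}{r^m}+G\nabla w-(m+2)\lambda_1ux.
$$
For $\lambda_1=0$ this field encodes the proof of \eqref{B1} in \cite{B}, and in the ball it reduces to a multiple of the field in \cite{BH}. We have
\begin{align*}
\dv_T(wx/r^m)&=\langle\nabla w,x\rangle_T/r^m+mwN/r^{m+2},\\
\dv_T(\phi(r)x/r^m)&=m\lambda_0+\lambda_1\big((m+2)|x|_T^2+mN\big),\\
\dv_T(G\nabla w)&=\big(m\lambda_0+(m+2)\lambda_1R^2\big)|\nabla R|_T^2-\langle\nabla w,x\rangle_T/r^m+G\Delta_Tw,\\
\dv_T(ux)&=mu+\langle\nabla u,x\rangle_T.
\end{align*}
Since $R\nabla R=x+\nabla u/2$, these formulas combine to
\begin{multline*}
\dv_TX=m\lambda_0\big(|\nabla R|_T^2-1\big)+(m+2)\lambda_1\big(|\nabla u|_T^2/4-mu\big)\\
+mN\big(w/r^{m+2}-\lambda_1\big)+G\Delta_Tw.
\end{multline*}
The last two terms are nonnegative in $\Omega$. Near $\partial\Omega$ we have $|X|\leq C(R-r)\leq C'u$, and at the origin $X=w(0)x/r^m+o(r^{1-m})$. Lemma \ref{pole} therefore gives the following extension of \eqref{B1}.

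\begin{prop}\label{torsion}
With $w$, $u$ and $\Omega$ as above, every minimal supercurrent satisfies
$$
\omega_m\theta(0)w(0)\leq\lambda_0\sigma(\Omega)+\lambda_1\frac{m+2}{m}\int_\Omega\big(mu-|\nabla u|_T^2/4\big)d\sigma.
$$
\end{prop}

The last integral is the functional that defines torsional rigidity. We estimate it by a version of the inequality of Saint-Venant and P\'olya, \cite{Polya}. For $t>0$ let $\Omega_t=\{x\in\Omega;\ u>t\}$, and define $\varrho(t)$ and $S(t)$ by
$$
\omega_m\varrho(t)^m=\sigma(\Omega_t),\qquad S(t)=-\frac d{dt}\int_{\Omega_t}|\nabla u|_T\,d\sigma.
$$
What we need is the isoperimetric inequality
\be\label{iso}
S(t)\geq m\omega_m\varrho(t)^{m-1}\quad\text{for almost every }t>0.
\ee
It holds if $T$ is given by a minimal variety $M$ of one of the following kinds.

\medskip
(i) {\it Any minimal variety, when $n\leq m+2$.} In these codimensions, a compactly supported integral $m$-varifold of mass $\omega_m\varrho^m$ has total first variation at least $m\omega_m\varrho^{m-1}$. This is due to Brendle, \cite{Brendle}, in the smooth case, and to Tsiamis, \cite{Tsiamis}, and Santilli, \cite{Santilli}, in general. We apply it to the restriction of $M$ to $\Omega_t$. Its total first variation is at most $S(t)$, as one sees by multiplying the field in \eqref{stat} by a cutoff function of $u$.

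(ii) {\it A smooth minimal surface, $m=2$, in any codimension.} For almost every $t$ the part of $M$ in $\bar\Omega_t$ is a compact minimal surface with boundary length $S(t)$. By \cite{Surf}, $S(t)^2$ is at least $4\pi$ times its area.

(iii) {\it An integral current whose compact pieces minimize mass in $\R^n$, in any codimension.} Complex analytic sets are examples. Here $S(t)$ is the mass of the boundary of the piece in $\Omega_t$, and \eqref{iso} is Almgren's inequality, \cite{Almgren}.

\begin{thm}\label{sharp}
Let $M$ be as in {\rm(i)}, {\rm(ii)} or {\rm(iii)}, in a bounded domain $D$, and write $|M|=\omega_m\rho^m$. If $w\in\SH(D)$ and $w\leq\phi(|x-a|)$ on $\partial D$, then
$$
\theta(a)w(a)\leq\phi(\rho).
$$
In particular, if $m\leq p\leq m+2$, $w(a)\geq0$ and $w\leq|x-a|^p$ on $\partial D$, then
$$
|M|\geq\omega_m\big(\theta(a)w(a)\big)^{m/p}.
$$
\end{thm}

\begin{proof}
We may assume that $w(a)>0$ and use the reductions above. By \eqref{iso},
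$$
\int_\Omega\varrho(u)|\nabla u|_T\,d\sigma\geq\int_0^\infty\varrho(t)S(t)\,dt\geq m\int_0^\infty\sigma(\Omega_t)\,dt=m\int_\Omega u\,d\sigma.
$$
Since $\varrho|\nabla u|_T-|\nabla u|_T^2/4\leq\varrho^2$, it follows that
$$
\int_\Omega\big(mu-|\nabla u|_T^2/4\big)d\sigma\leq\int_\Omega\varrho(u)^2d\sigma\leq\int_0^{\sigma(\Omega)}(s/\omega_m)^{2/m}ds\leq\frac m{m+2}\omega_m\rho^{m+2}.
$$
In the second step we used that the decreasing rearrangement $u^*$ of $u$ satisfies $\sigma(\Omega_{u^*(s)})\leq s$. The first claim now follows from Proposition \ref{torsion}. The second is a special case, because with $\tau=(p-m)/2$
$$
(r/\rho)^p\leq(1-\tau)(r/\rho)^m+\tau(r/\rho)^{m+2}.
$$
\end{proof}

We test the theorem on the domains \eqref{Dpb}, with $w=1+bx_n$. If $p\leq m+2$, equality holds for a unit disc in $\{x_n=0\}$. Thus $\V(D_{m+2,b},0)=\omega_m$ for all $b$ when $n\leq m+2$. By comparison, a convex function bounded by $|x|^m$ on $\partial D_{m+2,b}$ is at most $Cb^{-2/(m+1)}$ at the origin, as one sees by restricting it to the $x_n$-axis. So the gain over \eqref{B1} can be arbitrarily large.

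\begin{prop}\label{ex}
{\rm(a)} If $p>m+2$, then $\V(D_{p,b},0)<\omega_m$ for small $b>0$.

{\rm(b)} Let $p\geq m$. For every positive integer $\theta$ there are a $b>0$ and a minimal variety in $D_{p,b}$ with density $\theta$ at the origin and volume at most $C\theta^{m/p}$, where $C$ does not depend on $\theta$.
\end{prop}

\begin{proof}
The distance $r$ from the origin to $\partial D_{p,b}$ in the direction of a unit vector $\xi$ solves $r^p=1+tr$, where $t=b\xi_n$. Hence
$$
r^m=1+\frac mp\,t+\frac{m(m+2-p)}{2p^2}\,t^2+O(t^3).
$$
Averaging over the unit sphere of an $m$-plane that contains the $x_n$-axis, we get (a).

For (b) we use hypersurfaces of revolution in the span of $e_1,\dots,e_m,e_n$, and let $\varrho$ be the distance to the $x_n$-axis. Put $\alpha_1=\arccos(1/(2\theta))$ and $\alpha_2=\pi-2\alpha_1$, so that
\be\label{bal}
\sin\alpha_1=\theta\sin\alpha_2,\qquad\cos\alpha_1+\theta\cos\alpha_2=\theta.
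\ee
For small $\epsilon>0$, the graphs of
$$
f_i(\varrho)=\epsilon\int_1^{\varrho/\epsilon}\frac{\sin\alpha_i\,dt}{(t^{2m-2}-\sin^2\alpha_i)^{1/2}},\qquad\varrho\geq\epsilon,
$$
are pieces of catenoids that leave $\{x_n=0\}$ at the angles $\alpha_i$. Let $M$ consist of the disc $\{\varrho\leq\epsilon,\ x_n=0\}$ and the graph of $-f_2$, both with multiplicity $\theta$, and the graph of $f_1$ with multiplicity $1$. By \eqref{bal} the conormals balance along the common boundary, so $M$ is stationary.

Take $b=1/f_2(\sqrt\epsilon)$. The lower sheet lies outside $D_{p,b}$ when $\varrho\geq\sqrt\epsilon$. Hence this sheet and the disc contribute a volume that tends to zero with $\epsilon$.

Put $J(x)=\int_1^xt^{1-m}dt$. Since $\sin\alpha_2\geq1/(2\theta)$, we have on the upper sheet
$$
bx_n\leq2\theta\,\frac{J(\varrho/\epsilon)+C}{J(\epsilon^{-1/2})}.
$$
The function $J$ is bounded if $m\geq3$ and equals $\log x$ if $m=2$. In both cases $1+bx_n\leq C\theta+\log_+\varrho$ if $\epsilon$ is small enough. So $\varrho^p\leq C\theta$ on the part of the upper sheet that lies in $D_{p,b}$, and the volume of this part is at most $C\theta^{m/p}$.
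\end{proof}

Thus neither the exponent $m+2$ nor the power of the density in Theorem \ref{sharp} can be increased. If we divide the variety in (b) by $\theta$, we get a minimal supercurrent with density $1$ at the origin, and for $p>m$ its mass is arbitrarily small. Hence Theorem \ref{log} needs its hypothesis on the density, and no exponent $p>m$ is admissible for all minimal supercurrents, whatever the constant. For a minimal variety of codimension greater than two that is not covered by (ii) or (iii), we have proved the estimate with exponent $m+2$ only in the weaker form of Corollary \ref{allp}.

\end{document}
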